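# Schwarzschild de Sitter black holes of any mass, islands and a sharp window for the Page transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the island rule for observers in the static diamonds of an evaporating 4-dimensional Schwarzschild de Sitter black hole. The mass can take any value below the Nariai mass and the matter is arbitrary. We make no s-wave approximation and do not take the state to be pure. Assuming quasi-static evolution in a regular state, the generalized second law and quantum focusing, we show that the radiation entropy follows a Page curve with a single transition. At the transition the black hole entropy is at least half its initial value, and at most the entropy gained by the cosmological horizon. Both bounds are sharp. A black hole that starts near the Nariai mass therefore has its transition between $1/2$ and $(9-\sqrt{33})/6\simeq0.543$ of the Nariai entropy, whatever the matter. Above about $0.905$ of the Nariai mass, no black hole island dominates for these observers. For 2-dimensional free fermions we find the Page curve and the island in closed form.

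## 1 Introduction

In Hawking's calculation the entropy of the radiation eventually exceeds that of the black hole [1], whereas unitarity requires it to turn over along the Page curve [2]. The island rule [3–5] produces this turnover from a new quantum extremal surface [6] near the horizon. In de Sitter space there is a further ingredient. An observer outside the black hole is enclosed by a second horizon, with a different temperature and a finite entropy of its own.

Goswami and Narayan [7] applied the island rule to such observers. They took the black hole mass $m$ far below the de Sitter scale $l$, froze the geometry, modelled the matter by a 2-dim CFT and approximated its state as pure. They found linear growth of the entropy, cut off by an island, and left open the regime of comparable horizon temperatures.

Later work moved the radiation region to the future boundary, still for small masses [8], or decoupled the horizons with opaque membranes [9]. Evaporation with both temperatures present was studied in [10, 11], and [10] estimates a Page curve thermodynamically without extremizing the generalized entropy. Problems with the pure state approximation were raised in [12].

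Here we treat the radiation region of [7] for all masses and general matter, in the evaporating geometry. Let $A_S(t)$ and $A_D(t)$ be the areas of the black hole and cosmological horizons in units of $4G$. At leading order in $G$ we find

$$S(R)=2\min\{s(t),A_S(t)\},\qquad A_S(0)-A_S(t)\le s(t)\le A_D(t)-A_D(0),\tag{1}$$

where $2s$ is the semiclassical entropy of the radiation on the two sides of the black hole. The Page time $t_P$ then obeys

$$\boxed{\ \frac12A_S(0)\ \le\ A_S(t_P)\ \le\ 2A_N-\frac12A_D(0)-\sqrt{A_N^2-\frac{1}{12}A_D(0)^2}\ }\tag{2}$$

with $A_N=\pi l^2/3G$ the Nariai entropy. Neither bound can be improved. The window is narrowest, relative to $A_S(0)$, for heavy black holes, where the approximations of [7] fail.

Several ingredients are known. The lower bound on $s$ is the familiar flat space consequence of the second law [2, 13], and a high-pass filter was shown to saturate it at zero ambient temperature in [14]. The upper bound on $s$ is a relative of Bousso's D-bound [15]. The existence of an island will follow from the island finder of [16], and islands with a finite temperature bath were studied in [17].

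To our knowledge the new results are the upper bound in (2) and its sharpness, the lower bound on all competing islands that makes (1) an equality for general matter, and the closed forms of sec. 5. The general derivation is conditional on four standard semiclassical assumptions, stated below. One of them, quantum focusing, is a conjecture.

Sec. 2 describes the geometry. Sec. 3 sets up the entropy calculation and treats the case without islands. Sec. 4 includes islands and derives (1) and (2), with details in App. A. Sec. 5 solves the free fermion model and shows that (2) is sharp, with details in App. B and App. C. Sec. 6 discusses the scope of the results.

## 2 Evaporating Schwarzschild de Sitter black holes

The metric is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_2^2,\qquad f=1-\frac{2m}{r}-\frac{r^2}{l^2},\qquad 0<m<m_N=\frac{l}{3\sqrt3}.$$

The horizon radii $r_S<r_D$ satisfy $r_S^2+r_Sr_D+r_D^2=l^2$ and $r_Sr_D(r_S+r_D)=2ml^2$. These are solved by

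$$r_{S,D}=\frac{l}{\sqrt3}\big(\cos\varphi\mp\sqrt3\sin\varphi\big),\qquad m=m_N\cos3\varphi,\qquad 0<\varphi<\frac\pi6 .$$

With $x=\sin2\varphi$, the horizon entropies $A_{S,D}=\pi r_{S,D}^2/G$ are

$$A_{S,D}=A_N\Big(2-\sqrt{1-x^2}\mp\sqrt3\,x\Big).\tag{3}$$

The Nariai limit is $x\to0$ and empty de Sitter space is $x=\sqrt3/2$. As $x$ grows, $A_S$ decreases, while $A_D$ and $A_S+A_D$ increase. The surface gravities and temperatures $T=\kappa/2\pi$ obey

$$\kappa_S=\frac{(r_D-r_S)(2r_S+r_D)}{2l^2r_S}>\kappa_D=\frac{(r_D-r_S)(2r_D+r_S)}{2l^2r_D},\qquad dA_S=\frac{dm}{GT_S},\quad dA_D=-\frac{dm}{GT_D}.\tag{4}$$

As in [7] the black hole is two-sided, with static diamonds labelled $\pm$. The geometry and the state are spherically and left-right symmetric. The mass at $t=0$ is $m_0<m_N$. We take $G\to0$ at fixed $l$ and $m_0$, and follow the evolution over times of order $1/G$, while $m(t)$ stays above a fixed fraction of $m_0$. A near-Nariai limit is always taken after $G\to0$.

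An observer sits at $r=b$ in each diamond. The choice $b=l/\sqrt3$ works for every mass. Let $b_\pm(t)$ be the sphere through the observer at time $t$. We label ingoing and outgoing radial light rays by the times $v$ and $u$ at which they pass $r=b$.

The past of each observer is bounded by a black hole event horizon and a cosmological event horizon. The ingoing ray $v$ cuts the first at a sphere $h_\pm(v)$, and the outgoing ray $u$ cuts the second at $e_\pm(u)$. Writing $[p,q]$ for the shell between two spacelike separated spheres, we define

$$P_\pm(v,u)=[h_\pm(v),e_\pm(u)],\qquad B=[e_-(0),e_+(0)].$$

Thus $P_\pm$ is a slice of one diamond, and $B$ is an initial slice of the whole black hole patch.

We call a shell *bounded* if it lies in a $G$-independent compact neighbourhood of $B$, or of some $P_\pm(t,t)$ in the Kruskal coordinates adapted to time $t$. Our first assumption is the following.

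**(H1) Quasi-static evolution.** In these neighbourhoods the geometry is Schwarzschild de Sitter with mass $m(t)$ up to $O(G)$, and $\dot m=O(G)$. In particular $h_\pm(v)$ and $e_\pm(u)$ have entropies $A_S(v)+O(1)$ and $A_D(u)+O(1)$.

Light apparatus such as a mirror is allowed, and counts as matter.

## 3 Static diamond observers and entanglement entropy

The radiation region extends from each observer to the cosmological horizon:

$$R=R_-\cup R_+,\qquad R_\pm=[b_\pm(t),e_\pm(0)].$$

The early cut $e_\pm(0)$ replaces the bifurcation sphere used in [7], which need not lie on the event horizon once there is backreaction. As there, the endpoints of $R$ are held fixed and their area is omitted. The island rule is

$$S(R)=\min_I\,\mathrm{ext}_I\ S_{gen}(I\cup R),\qquad S_{gen}(I\cup R)=\frac{\mathrm{Area}(\partial I)}{4G}+S_{matter}(I\cup R).$$

The island $I$ lies between $b_-$ and $b_+$ and is spacelike to the closure of $R$. It may be empty, disconnected or non-spherical. We use strong subadditivity freely, along with three further assumptions.

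**(H2) Regular state.** The state is Hadamard in the neighbourhoods of (H1), uniformly in $t$. Thus the renormalized entropy of a bounded shell, and its derivatives with respect to the endpoints, are $O(1)$.

For free fields this holds in the Unruh de Sitter state [18], in which each horizon radiates at its own temperature. It fails for the state used in [7], which is thermal at $T_S$ in both directions and singular on the cosmological horizon.

Choose a cutoff with $\sqrt G\ll\epsilon\ll r_S$. As usual, we disregard regions with structure below this scale. A bounded shell has regulated entropy $O(l^2/\epsilon^2)$. Subadditivity and the Araki–Lieb inequality then give:

$$\text{adding or removing a bounded shell changes }S_{matter}\text{ by at most }\eta=O(l^2/\epsilon^2)=o(1/G).\tag{5}$$

The cutoffs at all other endpoints cancel in this comparison. In particular $S_{matter}(B)=O(\eta)$. We do not assume that the state on $B$ is pure.

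**(H3) Generalized second law.** The generalized entropy of each $P_\pm(v,u)$ is nondecreasing in $v$ and in $u$.

This is the usual second law for the causal horizon of an observer. It was proved in [19] for a broad class of fields perturbing a stationary horizon.

The law persists if a spacelike separated region $Y$ is adjoined to $P_\pm$. Indeed, advancing a cut removes a null segment $Z$ and leaves a region $P'$. The second law says that the conditional entropy $S(Z|P')$ is at most the change in horizon entropy, and strong subadditivity gives $S(Z|P'Y)\le S(Z|P')$.

**(H4) Quantum focusing [20] and the quantum maximin construction [21].** This includes the existence of minimizers of $S_{gen}$ on a slice.

We use two consequences of (H4), both derived in sec. 2 of [16].

- **(F1)** Let $\partial I$ be quantum extremal and let $\Sigma$ be a Cauchy slice for $[b_-,b_+]$. Let $\tilde I$ be the part of $\Sigma$ causally related to $I$. Then $S_{gen}(\tilde I\cup R)\le S_{gen}(I\cup R)$.
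- **(F2)** Suppose that $S_{gen}(I'\cup R)<S_{matter}(R)$, and that $S_{gen}(I'\cup R)$ increases under both future and past outward null deformations of $\partial I'$. Then there is a nonempty quantum extremal island $I$ with $S_{gen}(I\cup R)\le S_{gen}(I'\cup R)$.

### 3.1 Entanglement entropy: no island

Define $s(t)=\frac12S_{matter}(R)$ and

$$F(v,u)=A_S(v)+A_D(u)+\tfrac12S_{matter}\big(P_-(v,u)\cup P_+(v,u)\big).$$

By (H3), applied to one side at a time, $F$ is nondecreasing in both arguments up to $O(1)$.

The shells $P_\pm(t,t)$ are bounded. Also, $P_\pm(t,0)$ differs from $R_\pm$ by a bounded displacement of the inner endpoint. So (5) gives

$$F(t,t)=A_S(t)+A_D(t)+O(\eta),\qquad F(t,0)=A_S(t)+A_D(0)+s(t)+O(\eta).\tag{6}$$

We draw three conclusions, each valid up to $O(\eta)$.

First, $F(t,t)$ is nondecreasing, so $A_S+A_D$ is too. By (3), $x$ does not decrease, and hence **the black hole does not grow**.

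Second, $F(t,0)$ is nondecreasing, so

$$s(t_2)-s(t_1)\ \ge\ A_S(t_1)-A_S(t_2)\qquad(t_2\ge t_1).\tag{7}$$

Third, $F(0,0)\le F(t,0)\le F(t,t)$. Substituting (6),

$$A_S(0)-A_S(t)\ \le\ s(t)\ \le\ A_D(t)-A_D(0).\tag{8}$$

The lower bound shows that there is an information paradox at every mass: $s$ exceeds $A_S$ once the black hole has lost more than half its entropy. The upper bound says that radiation heading for the cosmological horizon cannot carry more entropy than that horizon will gain.

## 4 Entanglement entropy with islands

### 4.1 A lower bound on every island

Fix a small $\delta>0$, to be sent to zero after $G$. In App. A we construct a spherically symmetric Cauchy slice $\Sigma$ for $[b_-(t),b_+(t)]$ that runs at depth $\delta$ behind the black hole horizon. For regions $\tilde I\subset\Sigma$ put $W(\tilde I)=S_{gen}(\tilde I\cup R)$, counting the whole boundary of $\tilde I$ in the area.

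We show there that every nonempty union of shells satisfies

$$W(\tilde I)\ \ge\ 2A_S(t)-O(\delta/G)-O(\eta).\tag{9}$$

This does not follow simply from positivity of entropy. The slice $R$ is highly boosted at $e_\pm(0)$, so renormalized entropies can be negative at order $1/G$. The proof uses the second law instead.

Non-spherical regions cannot lower the minimum of $W$. Area and matter entropy are both strongly subadditive, so

$$W(\tilde I_1\cup\tilde I_2)+W(\tilde I_1\cap\tilde I_2)\le W(\tilde I_1)+W(\tilde I_2).$$

The union of two minimizers is therefore a minimizer (compare [22]). Hence there is a unique largest minimizer, and by uniqueness it is rotation invariant. It is either empty, with $W=2s$, or a union of shells obeying (9).

By (F1), every quantum extremal island has generalized entropy at least $\min W$. Therefore

$$S(R)\ \ge\ 2\min\{s(t),A_S(t)\}-o(1/G).\tag{10}$$

### 4.2 The island near the horizon

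Let $I'=[a'_-,a'_+]$, with $a'_\pm$ at radius $r_S+\delta$ and at the same static time as $b_\pm(t)$. Then $I'\cup R$ is $B$ with two bounded shells removed, and (5) gives

$$S_{gen}(I'\cup R)=2A_S(t)+O(\delta/G)+O(\eta).$$

The spheres $a'_\pm$ lie in the static region. Under either outward null deformation, the area term therefore has a positive derivative of order $1/G$.

The matter term cannot compensate. Let $K$ be a bounded shell just outside $I'$, sharing the endpoint $a'_+$. Let the deformation transfer a thin layer $Z$ from $K$ to $X=I'\cup R$. Weak monotonicity, which is equivalent to strong subadditivity, gives

$$S(X\cup Z)-S(X)\ \ge\ S(K\setminus Z)-S(K).$$

The right side has an $O(1)$ derivative by (H2). By symmetry the quantum expansions are constant over the sphere, so uniform deformations suffice for this check.

Thus (F2) applies whenever $s-A_S$ is positive and of order $1/G$. It gives an island with $S_{gen}\le2A_S(t)+o(1/G)$. The empty island, with entropy $2s$, is always available. Together with (10),

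$$S(R)=2\min\{s(t),A_S(t)\}+o(1/G),\tag{11}$$

which completes the derivation of (1).

### 4.3 The Page transition

By (7), $s-A_S$ increases at least twice as fast as $A_S$ decreases. So at leading order there is a single transition, where $s=A_S$. Inserting this in (8) gives

$$\tfrac12A_S(0)\ \le\ A_S(t_P)\ \le\ A_D(t_P)-A_D(0).$$

By (3), $A_D-A_S=2\sqrt3A_Nx$. The second inequality is therefore

$$x(t_P)\ \ge\ x_*=\frac{A_D(0)}{2\sqrt3\,A_N}.\tag{12}$$

Evaluating $A_S$ at $x_*$ gives the upper bound in (2).

For $m_0\ll l$, (2) reads $\frac12\le A_S(t_P)/A_S(0)\le1-4m_0/l+\dots$. The upper bound becomes empty in flat space, as it should.

For $m_0\to m_N$ we have $A_S(0),A_D(0)\to A_N$, and

$$\frac12\ \le\ \frac{A_S(t_P)}{A_N}\ \le\ \frac{9-\sqrt{33}}{6}\simeq0.543 .\tag{13}$$

The transition is thus fixed to within about four percent of $A_N$ without any knowledge of the matter.

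Since $A_D(0)\ge A_N$, (12) gives $x_*\ge1/\sqrt{12}$ for every initial mass. So the upper bound in (13) is universal. It corresponds to $m\simeq0.905\,m_N$.

A different choice of radiation region within $R$ does not evade this bound. Let $R'$ be any region in the domain of dependence of $R$. Let $I$ be a nonempty island for $R'$, lying between $b_-(t)$ and $b_+(t)$. Applying (F1) to $R'$, and then strong subadditivity,

$$S_{gen}(I\cup R')-S_{matter}(R')\ \ge\ \frac{\mathrm{Area}(\partial\tilde I)}{4G}+S(\tilde I|R')\ \ge\ W(\tilde I)-W(\emptyset).$$

For $x(t)<x_*$, (8) and (9) show that the largest minimizer of $W$ is empty. The right side is then positive. **No such region has a dominant black hole island until the cosmological horizon has gained as much entropy as the black hole still has.**

## 5 Free fermions

### 5.1 The Page curve and the island in closed form

We now take the matter to be $c$ massless Dirac fermions on the reduced 2-dim geometry, in a conformal vacuum that is smooth across all horizons near $B$. The calculations in this subsection use (H1), but not (H3) or (H4). The mass loss rate is [10, 18]

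$$\dot m=-\frac{Gc}{48\pi}\big(\kappa_S^2-\kappa_D^2\big).\tag{14}$$

Up to terms of order one, App. B gives

$$S_{matter}(R)=\frac c6\int_0^t(\kappa_S-\kappa_D)\,dt',\qquad S_{matter}([b_-,b_+])=\frac c6\int_0^t(\kappa_S+\kappa_D)\,dt'.\tag{15}$$

The pure state approximation identifies these two entropies, so it fails at leading order unless $\kappa_D\ll\kappa_S$. In that limit the growth rate is half that of [7], because the regular state has no incoming radiation at temperature $T_S$.

From (14) and (15), $ds=-4\pi\,dm/G(\kappa_S+\kappa_D)$. The parametrization of sec. 2 gives

$$\kappa_S+\kappa_D=\frac{6\sin\varphi\cos2\varphi}{l\,(2\cos2\varphi-1)},\qquad dm=-\frac l{\sqrt3}\sin\varphi\,(2\cos2\varphi+1)\,d\varphi .$$

Hence $ds=\frac{A_N}{\sqrt3}\big(4-\frac1{1-x^2}\big)dx$, and

$$s=\frac{A_N}{\sqrt3}\Big[4x-\operatorname{artanh}x\Big]_{x_0}^{x},\tag{16}$$

with $x_0$ the initial value of $x$. Equations (3), (11) and (16) give the Page curve for every mass.

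For small black holes, $A_S(t_P)=\frac23A_S(0)$. For $m_0\to m_N$ the transition solves $7x-\operatorname{artanh}x=\sqrt3\,(2-\sqrt{1-x^2})$. This gives $x\simeq0.304$ and $A_S(t_P)\simeq0.52A_N$, inside the window (13).

To locate the island, choose the tortoise coordinate with $r_*(b)=0$ and use

$$U=-e^{-\kappa_S(u-t)},\qquad V=e^{\kappa_S(v-t)}\equiv e^{-y}.$$

Near the event horizon $r-r_S=-\zeta UV$, where $\zeta=\lim_{r\to r_S}(r-r_S)e^{-2\kappa_Sr_*}$. Set $q=\kappa_D/\kappa_S$ and $k=12\pi r_S\zeta/Gc\gg1$. At late times the two ends of the island decouple. By App. B, each contributes

$$A_S(t)+\frac c6\Big[-kUe^{-y}-\frac{(1+q)^2}{4}\,y+\log(1+U)+\log\big(1-e^{-qy}\big)\Big]+\text{const}\tag{17}$$

to the generalized entropy. Extremizing in $U$ and $y$ gives

$$ke^{-y}=\frac1{1+U}=\frac{(1-q)(3+q)}4+\frac q{e^{qy}-1}.$$

After multiplication by $e^y$, the last expression is a positive sum of exponentials. It is therefore convex, and it diverges at $y=0$ and $y=\infty$. So for large $k$ there are exactly two roots.

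One root has $y\simeq1/k$ and $UV\simeq-1$, outside the range of (17). The other is the island. As $k\to\infty$ at fixed $q$, its advanced time $v_a$ and radius $a$ are

$$t-v_a=\frac1{\kappa_S}\log\frac{4k}{(1-q)(3+q)},\qquad r_S-a=\frac{Gc\,(1+q)^2}{48\pi r_S}.\tag{18}$$

Its generalized entropy is $2A_S(t)+O(\log k)$, in agreement with (11). The boundary lies a scrambling time in the past and *behind* the event horizon, at a depth independent of $b$. For $q\to0$ this is the flat space location [3]. In the state of [7] the boundary was instead $O(G^2)$ outside the horizon.

### 5.2 Both bounds are sharp

Now place a light, partially reflecting shell in each diamond, with transmission probability $\Gamma(\omega)$. Define

$$n_{S,D}=\frac1{e^{\omega/T_{S,D}}+1},\qquad \sigma(n)=-n\log n-(1-n)\log(1-n).$$

The modes reaching the cosmological horizon have occupation number $n=n_D+\Gamma(n_S-n_D)$. Summing over channels, App. C gives

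$$-\frac{\dot m}G=\sum\int\frac{d\omega}{2\pi}\,\omega\,(n-n_D),\qquad\dot s=\sum\int\frac{d\omega}{2\pi}\big[\sigma(n)-\sigma(n_D)\big].\tag{19}$$

Let $\xi=-G\dot s/\dot m$, so that $s=\frac1G\int_m^{m_0}\xi\,dm'$. The function $\sigma$ is concave, with $\sigma'(n_{S,D})=\omega/T_{S,D}$, and $n_D\le n\le n_S$. Hence

$$\frac1{T_S}\le\xi\le\frac1{T_D}.$$

With (4) this reproduces (8), independently of (H3). Both ends can be approached.

*A nearly perfect mirror.* Take a constant $\Gamma=\gamma$, as produced by a delta function mass term. As $\gamma$ decreases to zero, concavity shows that $[\sigma(n)-\sigma(n_D)]/\gamma$ increases to $\omega(n_S-n_D)/T_D$. Monotone convergence gives $\xi\to1/T_D$, so $s\to A_D(t)-A_D(0)$.

*A high-pass filter.* Following [14], take $\Gamma=\theta(\omega-\omega_0)$, the limit of a wide smooth mass barrier. We have $\sigma(n_S)\le n_S(1-\log n_S)\le n_S(\omega/T_S+2)$. Therefore

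$$\xi\ \le\ \frac{1/T_S+2/\omega_0}{1-\sup_{\omega>\omega_0}(n_D/n_S)}\ \longrightarrow\ \frac1{T_S}\qquad(\omega_0\to\infty),$$

and $s\to A_S(0)-A_S(t)$.

Both limits are taken after $G\to0$. The two families of shells meet at $\Gamma=1$, and the transition point varies continuously along them. So every value strictly inside the window (2) occurs.

## 6 Discussion

For static diamond observers, the Page curve of a Schwarzschild de Sitter black hole is controlled by both horizons. The black hole horizon fixes the falling branch and the latest possible transition. The cosmological horizon fixes the earliest, since the radiation must have crossed into a state whose entropy that horizon can absorb. For small black holes this is a weak condition. Near the Nariai mass it almost determines the answer.

The derivation has the following limits.

- Equation (8) rests on (H1)–(H3). Identifying the island branch for general matter also needs (H4). We have not derived the island rule itself for a gravitating radiation region.
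- As in [7], we have looked for islands only in the black hole patch, and we have stopped before the endpoint of evaporation.
- The bound concerns regions inside the diamonds. A region extending beyond the cosmological horizon can contain the purifiers of the infalling de Sitter radiation, and can have an island earlier. So there is no conflict with the near-Nariai islands of [23].
- We have taken the initial entropy of $B$ to be small compared with $1/G$, and any apparatus to be light. Observers who store a finite fraction of the black hole mass fall outside (H1).

It would be interesting to know whether heavy storage obeys a stronger bound than (12). It would also be interesting to include charge and rotation. The argument for (8) makes little use of the form of the metric, whereas sec. 4.1 uses spherical symmetry.

## Appendix A. Details: the lower bound on islands

Fix a $G$-independent time $w>0$. The slice $\Sigma$ has five parts:

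- on each side, a long part $r=r_S(v)-\delta$ with $0\le v\le t-w$;
- a central part $r=r_S(0)-\delta$ joining the long parts;
- on each side, a spacelike arc with $r\ge r_S(t)-\delta$, joining the end of the long part to $b_\pm(t)$.

The central part and the arcs are bounded. In ingoing coordinates the induced metric on a long part is $(-f+2\,dr/dv)\,dv^2$. This is positive, since $-f\simeq2\kappa_S\delta$ and $dr/dv=O(G)$.

The black hole does not grow, so every sphere on $\Sigma$ obeys

$$\frac{\mathrm{Area}}{4G}\ \ge\ A_S(t)-O(\delta/G)-O(\eta).\tag{20}$$

Let $\tilde I\subset\Sigma$ be a union of shells with $N\ge2$ boundary spheres. Then $\tilde I\cup R$ is obtained from $B$ by removing $N/2+1$ gaps. Cutting the gaps at the four junctions of $\Sigma$ leaves at most $N/2+5$ pieces.

We fill these pieces one at a time. We work inwards from the right, then inwards from the left, and finish with the central part. We claim that each step raises $S_{matter}$ by at most $O(\eta)$.

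For a piece in an arc or in the central part, this is (5).

Consider instead a piece $[p_1,p_2]$ in the right long part, with advanced times $v_1<v_2$. Everything to its right has already been filled. The step therefore changes $Y\cup[p_2,e_+(0)]$ into $Y\cup[p_1,e_+(0)]$, where $Y$ lies to the left of $p_1$.

The sphere $p_i$ is spacelike to $h_+(v_i+w)$, and the shell between them is bounded. So by (5),

$$S_{matter}\big(Y\cup[p_i,e_+(0)]\big)=S_{matter}\big(Y\cup P_+(v_i+w,0)\big)+O(\eta).$$

The region $Y$ is spacelike to $P_+(v_1+w,0)$. The second law with $Y$ adjoined then gives

$$S_{matter}\big(Y\cup[p_1,e_+(0)]\big)-S_{matter}\big(Y\cup[p_2,e_+(0)]\big)\ \le\ A_S(v_2)-A_S(v_1)+O(\eta).$$

The right side is at most $O(\eta)$, because the black hole does not grow. The left long part is treated in the same way, and the claim follows.

After the last step the region is $B$, whose entropy is $O(\eta)$. Hence

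$$S_{matter}(\tilde I\cup R)\ \ge\ -N\,O(\eta),$$

with a constant independent of $N$. Adding (20) for each boundary sphere,

$$W(\tilde I)\ \ge\ N\big[A_S(t)-O(\delta/G)-O(\eta)\big].$$

The bracket is positive and $N\ge2$, which gives (9).

## Appendix B. Details: the 2-dim entropies

Write the 2-dim metric as $-e^{2\rho}d\mathcal U\,d\mathcal V$, where $\mathcal U,\mathcal V$ define the vacuum and are smooth near $B$. For intervals with ordered endpoints $i=1,2,\dots$, the Dirac fermion entropy is [24]

$$S_{matter}=-\frac c6\sum_{i<j}(-1)^{i+j}\log\big|(\mathcal U_i-\mathcal U_j)(\mathcal V_i-\mathcal V_j)\big|+\frac c6\sum_i\rho_i ,\tag{21}$$

with the cutoff suppressed. The additional Weyl factor proportional to $r$ used in [7] adds $\frac c{12}\log r$ per endpoint. This is negligible at the order we keep.

Let $\Phi_{S,D}(t)=\int_0^t\kappa_{S,D}\,dt'$. In the right diamond, smoothness across the two horizons and adiabatic ray tracing give

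$$\frac{d\mathcal U}{du}\sim e^{-\Phi_S(u)},\qquad\frac{d\mathcal V}{dv}\sim e^{-\Phi_D(v)},$$

up to bounded, slowly varying factors. Thus $\rho(b_+)=\frac12(\Phi_S+\Phi_D)+O(1)$ and $\rho(e_+)=O(1)$.

At late times the values of $\mathcal U$ at $a_+$ and $b_+$ are exponentially close to its value on the black hole horizon. The values of $\mathcal V$ at $a_+$ and $b_+$ are exponentially close to $\mathcal V(e_+)$. The same holds on the left with $\mathcal U\leftrightarrow\mathcal V$. Every other separation in (21) tends to a nonzero constant, so the two sides decouple.

Without an island, the right side contributes

$$\frac c6\big[\log|\mathcal V_e-\mathcal V_b|+\rho_b\big]=\frac c6\Big[-\Phi_D+\frac12(\Phi_S+\Phi_D)\Big]+O(1).$$

For the interval $[b_-,b_+]$ only the terms $\rho_b$ grow. This proves (15).

With an island, the right side contributes

$$\frac c6\Big[\log|\mathcal U_a-\mathcal U_b|+\log\frac{|\mathcal V_a-\mathcal V_b|\,|\mathcal V_b-\mathcal V_e|}{|\mathcal V_a-\mathcal V_e|}+\rho_a+\rho_b\Big]+\text{const}.$$

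In the local variables of sec. 5.1,

$$|\mathcal U_a-\mathcal U_b|\sim e^{-\Phi_S}(1+U),\qquad|\mathcal V_b-\mathcal V_e|\sim e^{-\Phi_D},\qquad|\mathcal V_a-\mathcal V_e|=e^{qy}\,|\mathcal V_b-\mathcal V_e|.$$

Near the horizon $f\propto-UV$, which gives $2\rho_a=\Phi_S+\Phi_D-(1+q)y+\text{const}$. The terms in $\Phi_{S,D}$ cancel, leaving

$$\frac c6\Big[\log(1+U)+\log\big(1-e^{-qy}\big)-\frac{1+q}2\,y\Big]+\text{const}.$$

The area term is the event horizon entropy at time $v$, plus the change due to $r-r_S=-\zeta UV$. By (4) and (14) it equals

$$A_S(t)+\frac c{24}(1-q^2)\,y-\frac c6\,kUe^{-y}+\text{const}.$$

For $U=O(1)$ and $y=\log k+O(1)$, the neglected terms are $O(G\log^2G)$. Adding the last two expressions gives (17).

## Appendix C. Details: the entropy rate with a reflecting shell

The first formula in (19) is the net energy flux. For the second it is enough to work at fixed mass, and then let the mass drift.

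Move the endpoint $e_+(0)$ slightly into the diamond along the ray $u=0$, to an advanced time $v_e\gg t$. Apart from a bounded scattering zone, $R_+$ is then crossed by two streams:

- outgoing modes with $0<u<t$ and occupation number $n$;
- ingoing modes with $t<v<v_e$ and occupation number $n_D$.

These streams are independent up to end effects, because the ingoing modes have not yet scattered. The two sides of the black hole are also uncorrelated at leading order, since the partners of these modes do not cross $R_-$.

By Szegő's limit theorem, a stationary Gaussian stream has entropy

$$j[n]=\sum\int\frac{d\omega}{2\pi}\,\sigma(n)$$

per unit time. With a cutoff fixed in $u$ and $v$, the entropy of $R_+$ is therefore $t\,j[n]+(v_e-t)\,j[n_D]$ at leading order.

Passing to a fixed proper cutoff at the outer endpoint adds

$$\frac c{12}\log f=-\frac c{12}\kappa_Dv_e+O(1).$$

For $c$ Dirac fermions, $j[n_D]=c\kappa_D/12$. So $v_e$ cancels, and $s=t\,(j[n]-j[n_D])$, which is the second formula in (19). For $\Gamma=1$ it agrees with (15).
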